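\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Allocating Capacity in Bike-Sharing Networks\\ with Endogenous Returns and Time-Varying Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every return in a bike-sharing system completes an earlier rental, so a stockout at one station changes the supply at the others. The standard model of dock allocation ignores this coupling, while the sharp results for coupled networks assume constant demand. We treat coupling, time-varying Poisson demand and travel times together. We show that an admission rule built from Erlang's loss formula keeps an arbitrary network in product form. With $n$ stations and $B$ bikes, and before dock limits are imposed, it delivers the same fraction $\gamma\ge1-\sqrt{n/B}$ of every flow in any fluid plan, over any horizon. The constant $\gamma$ is exactly the best possible for all $n$ and $B$.

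We then give a polynomial-time algorithm that allocates docks and bikes, subject to budgets and a limit on the docks moved, and decides which rentals to admit. With at least $k$ docks at each station and $k$ bikes per station, it is within a factor $1-O(\sqrt{\log(kH)/k})$ of a clairvoyant operator, where $H$ bounds the number of rides per bike. The dependence on $H$ disappears if bikes can wait at full stations. A second product form handles reserved docks under steady demand.
\end{abstract}

\section{Introduction}

The operator of a dock-based bike-sharing system must decide how many docks and bikes to place at each station. Freund, Henderson and Shmoys \cite{FHS} showed that this problem can be solved exactly if each station faces its own exogenous stream of rentals and returns. The expected number of stockouts is then a sum of multimodular functions, one per station, and a discrete gradient descent finds the optimum.

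Returns are not exogenous, however. A customer who finds no bike delivers no bike, which may cause a second stockout at her destination, and then a third. The authors of \cite{FHS} discuss this issue at length. They observe that the coupled objective can be arbitrarily far from convex, and they support the decoupled model with evidence from simulation.

A separate literature keeps the coupling by viewing the system as a closed queueing network. Its strongest guarantees rest on product-form stationary distributions, and so they require constant demand rates. This excludes the daily tide of commuters, which is the main reason that stations need different numbers of docks. We therefore ask: \emph{can a coupled network with arbitrary time-varying demand be designed and operated near-optimally, however many stations it has and however long it runs?} The difficulty is that losses may compound. A policy that loses track of a small fraction of the bikes on each trip can eventually lose track of the whole fleet.

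\subsection{Our Contribution}

We show that losses need not compound if the operator may decline some rentals. Section~\ref{sec:model} defines the model and a linear program that bounds the value of every policy, including one that knows all requests in advance. We call its feasible solutions \emph{plans}.

In Section~\ref{sec:policy} we show how to follow any plan in a network without dock limits. Suppose that a station holds $x$ bikes at a moment when the plan says it should hold $m$. We withhold a planned rental with probability equal to Erlang's loss probability for $x$ servers and load $m$. Under this rule the network stays in product form although no rate is constant. As a result, \emph{every} planned flow is realized at exactly the same fraction
\[
\gamma(n,B,B)\ \ge\ 1-\sqrt{n/B}
\]
of its planned value (Theorem~\ref{thm:main}). Nothing is assumed about the topology, the travel times, the horizon or the speed at which demand changes. The result covers pricing, dispatch from nearby stations and rebalancing. No policy can guarantee a larger fraction for any $n$ and $B$ (Proposition~\ref{prop:ring}): the worst case over all networks and all demand patterns is a ring with constant demand. If destinations follow a fixed routing matrix, the same guarantee holds for allocating bikes in a system where nobody is declined (Corollary~\ref{cor:free}).

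In Section~\ref{sec:docks} we add docks, with the budget, physical and operational constraints of \cite{FHS}. The product form controls the occupancy seen by a returning rider. This gives a polynomial-time algorithm for the coupled allocation and admission problem that satisfies a
\[
1-O\Big(\sqrt{\log(kH)/k}\Big)
\]
fraction of the optimal number of customers (Theorem~\ref{thm:docks}). Here $k$ is the smaller of the minimum station size and the number of bikes per station, and $H$ bounds the rides that one bike can make. If bikes can wait at full stations, $H$ may be replaced by $1$. A loss of order $1/\sqrt k$ is unavoidable.

In Section~\ref{sec:reserve} we consider instantaneous rides under steady demand and forbid failed returns altogether. A different local rule gives an exact product form with blocking and arbitrary routing. Its loss is $O(n/B+(\log K)/K)$ with $K$ docks per station, however large the network (Theorem~\ref{thm:reserve}).

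\subsection{Related Work}

The single-station cost functions used in \cite{FHS} are due to Raviv and Kolka \cite{RK}. Shioura \cite{Shi} placed the resulting allocation problem within M-convex minimization. Coupled versions have been attacked by simulation heuristics without performance guarantees \cite{Jian,Datner}, and by mean-field and large-network analysis under constant demand \cite{FG,FT}.

Closest to our work is the literature on controlling shared vehicles. For constant demand, unlimited parking and instantaneous trips, Waserhole and Jost \cite{WJ} obtained the ratio $B/(B+n-1)$. Banerjee, Freund and Lykouris \cite{BFL} extended it to a general framework of objectives and controls, and also treated travel times. Braverman et al.\ \cite{BDLY} proved asymptotic optimality of fluid-based routing, and Elmachtoub and Shi \cite{ES} recently gave tight guarantees for static policies. All of these analyses are in steady state. Our constant $\gamma$ is the availability in a balanced closed network with travel times, studied in \cite{GX,BWLG}. What is new is that it can be attained with no stationarity at all.

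Two lines of work allow rates to vary. Kanoria and Qian \cite{KQ} handle finite buffers and slowly varying rates, and do not need to know the rates; their bounds depend on the size and connectivity of the network. Chen, Lei and Jasin \cite{CLJ} obtain asymptotic optimality as demand and fleet grow on a fixed network and horizon. To our knowledge, no earlier guarantee tends to one uniformly over networks, horizons and time-varying demand.

\medskip\noindent\textbf{Relation to Product Forms and Online Rounding.}
Networks of infinite-server queues have Poisson product forms at all times \cite{MW}. Among conventional Markovian networks they are essentially the only ones with a transient product form \cite{BT}. We avoid this obstacle by letting the service rate depend on both the stock and the time. Our key lemma is a time-varying version of Burke's theorem \cite{Burke}. Realizing a fixed fraction of each variable of a relaxation is the goal of online contention resolution, as in Alaei \cite{Alaei}. For a single pool of identical units, our constant reduces to an Erlang ratio that also appears in the stationary schemes of Aminian, Niazadeh and Nuti \cite{ANN}. The rule in Section~\ref{sec:reserve} is an instance of the misanthrope processes of Cocozza-Thivent \cite{CT}.

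\section{Model}\label{sec:model}

\subsubsection*{Model primitives.}
There are $n$ stations and $B\ge1$ bikes. The horizon consists of periods $t=1,\dots,T$, where period $t$ is the interval $[t-1,t)$. Each \emph{request type} $r$ belongs to one period, during which its requests arrive as a Poisson process of rate $\lambda_r>0$. Different types are independent. Rates in different periods are unrelated.

Each type $r$ has its own finite set $A_r$ of \emph{actions}, and $t(a)$ denotes the period of action $a$. An action has an origin $o(a)$, an acceptance probability $\beta_a\in(0,1]$, a reward $w_a\in\mathbb R$ and an outcome distribution $P_a$. When a request arrives, the operator may offer one of its actions whose origin has a bike. The customer accepts with probability $\beta_a$, in which case the bike departs and the operator earns $w_a$. With probability $P_a(j,\tau)$ the bike reaches station $j$ exactly $\tau\in\{1,2,\dots\}$ time units later. With the remaining probability it never returns. Acceptances and outcomes are independent and are revealed only after the offer.

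An ordinary rental is a type with one action. Several actions can represent different prices or pickup stations. An opportunity to rebalance a bike is a type whose action has negative reward.

\subsubsection*{System-wide objective.}
The operator first places at most $B$ bikes at the stations and then responds to requests as they arrive. The goal is to maximize expected reward. We write $\OPT$ for the value of an optimal \emph{clairvoyant} operator, who sees all request times and types before making any decision. For now, parking is unlimited.

\subsubsection*{Plans.}
Let $f_a$ be the planned number of rides under action $a$. The planned departures from and returns to station $i$ in period $t$ are
\[
\sigma_i(t)=\sum_{a:\,o(a)=i,\ t(a)=t}f_a,\qquad \rho_i(t)=\sum_{a:\,t(a)<t}f_a\,P_a(i,t-t(a)).
\]
With $m_i(t)$ denoting the planned stock, we obtain the linear program
\begin{equation}\tag{P1}\label{P1}
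\begin{aligned}
\mathtt{maximize}_{f,m\ge0}\quad&\textstyle\sum_a w_af_a\\
\mathtt{s.t.}\quad&\textstyle\sum_{a\in A_r}f_a/\beta_a\le\lambda_r&&\forall r,\\
&m_i(t)=m_i(t-1)+\rho_i(t)-\sigma_i(t)&&\forall i,\ t\ge1,\\
&\textstyle\sum_i m_i(0)\le B.
\end{aligned}
\end{equation}
A \emph{plan} is a feasible solution. We extend $m_i$ to real times by linear interpolation.

\subsubsection*{Dock constraints.}
In the \emph{dock model}, every request has a given origin, destination and duration, and accepts if it is offered a bike. The operator also chooses integer capacities $K_i$ with
\begin{equation}\label{eq:K}
\sum_iK_i\le D,\qquad \ell_i\le K_i\le u_i\quad\forall i,\qquad \sum_i|K_i-\bar K_i|\le2z .
\end{equation}
All parameters here are integers, and the current capacities $\bar K$ are feasible. These are the constraints of \cite{FHS}. At most $K_i$ bikes may start at station $i$. As in \cite{FHS}, a return to a full station \emph{fails} and the bike leaves the system. The operator may also withdraw a bike at the end of a ride, which we count as a failed return. The objective is the number of satisfied customers: rides started minus failed returns.

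To write the corresponding linear program, we give each type two actions. One has reward $1$ and returns the bike; the other has reward $0$ and does not. We let (P2) be \eqref{P1} with additional real variables $K_i$, the constraints \eqref{eq:K}, and the constraints $m_i(t)\le K_i$ for all $i$ and $t\ge0$. In each model, $\LP$ denotes the optimal value of its linear program.

\begin{proposition}\label{prop:lp}
In both models, $\OPT\le\LP$.
\end{proposition}

The proof is in Appendix~\ref{app:lp}. The benchmark is in particular at least the value of the best allocation in a system that serves everybody it can.

\subsection{Discussion of Assumptions}

\noindent\textbf{Admission Control.}
Our operator may decline a rental, a control that \cite{FHS} does not use. It is the usual control in \cite{WJ,BFL,KQ}, where it can be exercised through prices. Corollary~\ref{cor:free} gives a setting in which it is unnecessary.

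\medskip\noindent\textbf{Demand and Travel Times.}
Rentals are Poisson with known rates, but returns are generated by the rides that actually take place. Periods may be arbitrarily short, so integer durations are only a discretization. The length of a period does not enter our guarantees.

\medskip\noindent\textbf{Meaning of the Guarantees.}
Our ratios concern reward, or customers served. They bound the excess number of stockouts additively, and not relative to the optimal number of stockouts. For the New York figures reported in \cite{FHS}, $n=455$ and $B=6750$, Theorem~\ref{thm:main} gives a ratio above $0.74$. The bounds in Theorems~\ref{thm:docks} and~\ref{thm:reserve} are informative only for stations larger than those typical today.

\section{An Erlang Admission Policy}\label{sec:policy}

Throughout this section parking is unlimited. We define the policy in Section~\ref{sec:alg}, analyze it in Section~\ref{sec:pf}, and show in Section~\ref{sec:tight} that its guarantee is optimal. The proofs are in Appendix~\ref{app:policy}.

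\subsection{Algorithm}\label{sec:alg}

For real $m\ge0$ and integer $x\ge0$, let
\[
\phi(m,x)=\sum_{j=0}^x\frac{m^j}{j!},\qquad \phi(m,-1)=0,\qquad q(m,x)=\frac{\phi(m,x-1)}{\phi(m,x)},
\]
with $0^0=1$. Thus $1-q(m,x)$ is Erlang's loss probability. We have $q(m,0)=0$, and $q(0,x)=1$ for $x\ge1$. For large $m$, $q(m,x)$ is close to $\min\{1,x/m\}$, so a station slows its rentals as it falls behind the plan.

The policy takes a plan $(f,m)$ and a parameter $M>0$ with $M\ge\sum_im_i(0)$. Put $M_0=M-\sum_im_i(0)$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Draw nonnegative integers $(b_1,\dots,b_n,y)$ with sum $B$, with probability proportional to
\[
\frac{M_0^{\,y}}{y!}\prod_i\phi(m_i(0),b_i).
\]
Place $b_i$ bikes at station $i$ and leave $y$ bikes unused.
\item When a request of type $r$ arrives at time $s$, draw action $a\in A_r$ with probability $f_a/(\beta_a\lambda_r)$, and no action with the remaining probability. If station $i=o(a)$ holds $x_i$ bikes, offer $a$ with probability $q(m_i(s),x_i)$.
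\end{enumerate}
Step 1 takes $O(nB^2)$ arithmetic operations by convolution. Step 2 uses only the stock at the origin.

The performance of the policy is governed by the series
\[
Z(\zeta)=\frac{e^{M\zeta}}{(1-\zeta)^n}=\sum_{N\ge0}Z_N\zeta^N,\qquad\text{through}\qquad \gamma=\gamma(n,B,M)=\frac{Z_{B-1}}{Z_B}.
\]
We set $Z_N=0$ for $N<0$. As $M\to0$, the constant $\gamma$ tends to the classical ratio $B/(B+n-1)$.

\begin{lemma}\label{lem:gamma}
We have $0<\gamma<1$, $\gamma\le B/M$, and $Z_{B-j}/Z_B\le\gamma^j$ for all $j\ge0$. If $M\le B$, then $\gamma\ge1-\sqrt{n/B}$.
\end{lemma}

\subsection{Performance without Dock Constraints}\label{sec:pf}

We first analyze Step 2 with a fleet of random size. Fix $\alpha\in(0,1)$ and let
\[
\pi_m(x)=(1-\alpha)e^{-\alpha m}\alpha^x\phi(m,x).
\]
This is the law of the sum of two independent variables. One is Poisson with mean $\alpha m$ and carries the planned stock. The other is geometric with ratio $\alpha$ and acts as a safety stock. The next lemma shows that the first can rise and fall with the plan while the form of the law is preserved.

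\begin{lemma}\label{lem:burke}
Let $\rho,\sigma\ge0$, and suppose that $m(s)=m(0)+(\rho-\sigma)s$ is nonnegative on $[0,1]$. A station starts with stock $X(0)\sim\pi_{m(0)}$. Independently, returns arrive as a Poisson process of rate $\alpha\rho$, and departure opportunities as a Poisson process of rate $\sigma$. An opportunity at time $s$ is used with probability $q(m(s),X(s-))$. Then, for every $s\le1$, we have $X(s)\sim\pi_{m(s)}$, and the departures up to time $s$ form a Poisson process of rate $\alpha\sigma$ that is independent of $X(s)$.
\end{lemma}

A station thus turns Poisson input at $\alpha$ times the planned rate into Poisson output at $\alpha$ times the planned rate. Since the factor is the same on both sides, it does not compound.

\begin{lemma}\label{lem:network}
Run Step 2 from independent stocks $x_i(0)\sim\pi_{m_i(0)}$. Then:
\begin{enumerate}
\item at every integer time the stocks are independent, and $x_i(s)\sim\pi_{m_i(s)}$ for all $i$ and all real $s\le T$;
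\item in period $t$, the returns to station $i$ form a Poisson process of rate $\alpha\rho_i(t)$, independent of the stocks at the start of the period and of the requests during it;
\item the rides under action $a$ form a Poisson process of rate $\alpha f_a$ in period $t(a)$.
\end{enumerate}
\end{lemma}

In this sense the policy makes the exogeneity assumption true within each period. To pass to a fleet of exactly $B$ bikes, we observe that Step 2 does not depend on $\alpha$. The conclusions of Lemma~\ref{lem:network} are therefore identities between power series in $\alpha$, and we may compare their coefficients.

\begin{theorem}\label{thm:main}
For every plan, the expected number of rides that Algorithm 1 makes under each action $a$ is exactly $\gamma(n,B,M)f_a$. In particular, with an optimal plan and $M=B$, its expected reward is
\[
\gamma(n,B,B)\cdot\LP\ \ge\ \Big(1-\sqrt{n/B}\Big)\OPT .
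\]
\end{theorem}

All flows are scaled equally, so a linear budget that the plan respects, for example on nightly rebalancing, is also respected in expectation.

\subsection{Tightness \& Systems without Admission Control}\label{sec:tight}

\begin{proposition}\label{prop:ring}
For all $n$, $B$, $T$ and $0<M\le B$, there is an instance with constant demand and unit rewards that has an optimal plan with $\sum_im_i(0)=M$, and for which
\[
\LP=MT\qquad\text{and}\qquad\OPT\le\gamma(n,B,M)\cdot\LP+2nB .
\]
\end{proposition}

Letting $T\to\infty$ shows that $\gamma(n,B,B)$ is exactly the worst-case value of $\OPT/\LP$, and that an online policy attains it.

When destinations follow a routing matrix, as in the stochastic model described in \cite[Section 2.1]{FHS}, declining a customer never helps.

\begin{corollary}\label{cor:free}
Suppose that every request has a single action with $\beta_a=1$, whose nonnegative reward and outcome distribution depend only on its origin. Rental rates may vary arbitrarily over time. Allocate bikes by Step 1, using an optimal plan and $M=B$, and then serve every customer who finds a bike. The expected reward is at least $(1-\sqrt{n/B})\OPT$.
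\end{corollary}

\section{Allocating Docks}\label{sec:docks}

We now turn to the dock model. Let
\[
k=\min\{B/n,\ \min_i\ell_i\},
\]
and let $H\ge1$ bound the length of any sequence of rides that a single bike could make. One can always take $H=\lceil T/\tau_{\min}\rceil$, where $\tau_{\min}$ is the shortest duration.

We also consider a \emph{waiting} variant. There, a bike that finds no dock stays at the station and takes the next dock to open; the return still counts as failed. Bikes placed at time $0$ may wait in the same way. The value $\LP$ of (P2) bounds every operator in this variant who never lets a bike wait.

The algorithm needs two further facts. The first lets us round the capacities.

\begin{lemma}\label{lem:round}
Given a real vector $K^\star$ satisfying \eqref{eq:K}, one can find in polynomial time an integer vector $K\ge K^\star-\one$ satisfying \eqref{eq:K}.
\end{lemma}

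The second controls the stock seen by returning riders.

\begin{lemma}\label{lem:tail}
Run Algorithm 1 with unlimited parking. Suppose that $m_i(s)\le\bar m$ for all $s$, let $1\le\theta<1/\gamma$, and put
\[
R=e^{\gamma\bar m(\theta-1)}\frac{1-\gamma}{1-\gamma\theta}.
\]
Then $\E\,\theta^{x_i(0)}\le R$. Moreover, the sum of $\theta^{x_i(s-)}$ over all times $s$ at which a bike returns to $i$ has expectation at most $\gamma R\sum_t\rho_i(t)$.
\end{lemma}

\noindent\textbf{Algorithm 2.} Let $\varepsilon=2\sqrt{\ln(kH)/k}$, and suppose that $k\ge2$ and $\varepsilon<1$.
\begin{enumerate}
\item Solve (P2), and round its capacities to $K$ by Lemma~\ref{lem:round}.
\item Choose $M\ge B$ with $\gamma(n,B,M)=1-\varepsilon$.
\item Simulate Algorithm 1, with unlimited parking, on the actual requests. At time $0$, $\min\{b_i,K_i\}$ of the simulated bikes at station $i$ are \emph{real} and the others are \emph{ghosts}. A simulated departure uses a real bike if one is present. Otherwise the customer is declined and a ghost makes the trip. A real bike whose return fails becomes a ghost.
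\end{enumerate}
In the waiting variant we take $H=1$ in the definition of $\varepsilon$, and all bikes are real.

The value $M$ in Step 2 exists by Lemma~\ref{lem:gamma} and continuity, since $\varepsilon\ge\sqrt{n/B}$. It can be found by bisection. Undershooting $\gamma$ by $\eta$ costs only $\eta$ in the ratio below. The algorithm runs in time polynomial in $n$, $T$, $B$ and the number of request types.

\begin{theorem}\label{thm:docks}
Algorithm 2 returns capacities that satisfy \eqref{eq:K}, and the expected number of customers it satisfies is at least
\[
\Big(1-2\sqrt{\frac{\ln(kH)}{k}}-\frac6k\Big)\LP .
\]
In the waiting variant the same bound holds with $H$ replaced by $1$, for every horizon.
\end{theorem}

Both parameters play a necessary role.

\begin{proposition}\label{prop:lower}
Consider the dock model, and fix an integer $k\ge2$.
\begin{enumerate}
\item For every $n$ there is an instance on which every online policy earns at most $\big(1-\frac1{e\sqrt k}+o(1)\big)\OPT$, where $o(1)\to0$ as $n\to\infty$.
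\item For every $T$ there is an instance with five stations on which every online policy earns at most $\big(\frac14+o(1)\big)\LP$, where $o(1)\to0$ as $T\to\infty$.
\end{enumerate}
\end{proposition}

So the loss in Theorem~\ref{thm:docks} is optimal up to the logarithm. When failed returns remove bikes, no horizon-free bound relative to $\LP$ tends to one as $k$ grows. The proofs are in Appendix~\ref{app:docks}.

\section{Reserved Docks}\label{sec:reserve}

Some systems allow a ride only if a dock is available at its destination. We study this rule in the setting of \cite{WJ}: rides are instantaneous, and requests from $i$ to $j\ne i$ arrive at a constant rate $\lambda_{ij}$ with reward $w_{ij}\ge0$. Stocks are bounded, so the long-run flows of any policy form a circulation $f$ with $0\le f\le\lambda$. It therefore suffices to realize a large fraction of any given circulation.

Serving every feasible request does not in general give a product form. The remedy is to test the \emph{sum} of the two stocks.

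\begin{theorem}\label{thm:reserve}
Suppose that there are $n\ge2$ stations, each with at least $K\ge2$ docks, and let $f\le\lambda$ be a circulation. Put
\[
\mu=\min\{\lfloor B/n\rfloor,\ \lfloor K/(4\log_2K)\rfloor\},\qquad \Omega=\Big\{x\in\{0,\dots,K\}^n:\sum_ix_i=n\mu\Big\}.
\]
Start from a uniformly random $x\in\Omega$. Accept a request from $i$ to $j$ with probability $f_{ij}/\lambda_{ij}$ if
\[
x_i\ge1\quad\text{and}\quad x_i+x_j\le K,
\]
and decline it otherwise. Then no return fails, the state is uniform on $\Omega$ at all times, and rides from $i$ to $j$ occur at expected rate at least
\[
\Big(1-\frac1{1+\mu}-\frac4K\Big)f_{ij}=\Big(1-O\Big(\frac nB+\frac{\log K}K\Big)\Big)f_{ij}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:reserve}.

\section{Conclusion}

Time-varying demand does not worsen the worst-case gap between a closed vehicle network and its fluid relaxation. A local admission rule achieves the sharp constant of the stationary ring on every network, and it gives enough control over occupancies to allocate docks with a guarantee in the coupled system.

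Three questions remain open. We do not solve the dock allocation problem for a coupled system with no admission control; Corollary~\ref{cor:free} allocates only bikes. We do not know whether the factor $\sqrt{\log k}$ in Theorem~\ref{thm:docks} is needed. Finally, we do not know whether a horizon-free guarantee holds for reserved docks when the plan's stocks vary over time.

\appendix

\section{Proof of Proposition~\ref{prop:lp}}\label{app:lp}

Given a clairvoyant policy, let $f_a$ be its expected number of rides under action $a$, and let $m_i(t)$ be its expected stock at $i$ at time $t$. Each acceptance is independent of the decision to make the offer, so the expected number of offers of $a$ is $f_a/\beta_a$. There is at most one offer per request, which gives the first constraint. Each outcome is independent of the decision to start the ride, so the expected number of returns to $i$ in period $t$ is $\rho_i(t)$. Taking expectations in the stock balance and in the fleet bound gives the other constraints. The expected reward is $\sum_aw_af_a$.

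In the dock model, assign a ride to its reward-$0$ action if its return fails, and to its reward-$1$ action otherwise. Let the variable $K_i$ be the expected capacity of station $i$. The constraints \eqref{eq:K} are convex, and stock never exceeds capacity, so the remaining constraints of (P2) hold. \qed

\section{Proofs from Section~\ref{sec:policy}}\label{app:policy}

We use two standard facts about log-concave sequences without internal zeros. They are closed under convolution, and the tail sums of such a sequence are again log-concave.

\subsection{Proof of Lemma~\ref{lem:gamma}}

The sequence $(Z_N)_{N\ge0}$ is the convolution of $(M^j/j!)_{j\ge0}$ with $n$ all-ones sequences. It is therefore positive, strictly increasing and log-concave. Hence $0<\gamma<1$, and $Z_{N-1}/Z_N\le\gamma$ for $1\le N\le B$. Multiplying these ratios gives $Z_{B-j}/Z_B\le\gamma^j$.

Comparing coefficients in $Z'(\zeta)=\big(M+n/(1-\zeta)\big)Z(\zeta)$ gives
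\[
BZ_B=MZ_{B-1}+n\sum_{j\ge1}Z_{B-j}.
\]
Dividing by $Z_B$, we obtain $M\gamma\le B\le M\gamma+n\gamma/(1-\gamma)$. The first inequality is $\gamma\le B/M$. If $M\le B$, the second gives $B(1-\gamma)^2\le n\gamma\le n$. \qed

\subsection{Proof of Lemma~\ref{lem:burke}}

Since $\partial_m\phi(m,x)=\phi(m,x-1)$, the definitions give, with $\pi_m(-1)=0$,
\begin{equation}\label{eq:id}
q(m,x)\,\pi_m(x)=\alpha\,\pi_m(x-1),\qquad \partial_m\pi_m(x)=\alpha\big(\pi_m(x-1)-\pi_m(x)\big).
\end{equation}
Let $\psi:[0,1]\to[0,1]$ be a step function, and define
\[
h_s(x)=\E\Big[\one\{X(s)=x\}\prod_{\text{departure times }\xi\le s}\psi(\xi)\Big].
\]
Writing $q_s(x)=q(m(s),x)$, the forward equation for $h$ is
\begin{equation}\label{eq:fwd}
\partial_sh_s(x)=\alpha\rho\big(h_s(x-1)-h_s(x)\big)-\sigma q_s(x)h_s(x)+\sigma\psi(s)q_s(x+1)h_s(x+1),
\end{equation}
with $h_0=\pi_{m(0)}$. All rates are bounded, so this linear equation has a unique solution in $\ell_1$. We claim that the solution is
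\begin{equation}\label{eq:sol}
h_s(x)=C(s)\,\pi_{m(s)}(x),\qquad C(s)=\exp\Big(-\alpha\sigma\int_0^s(1-\psi(\xi))\,d\xi\Big).
\end{equation}
Substitute \eqref{eq:sol} and abbreviate $\pi=\pi_{m(s)}$. By the first identity in \eqref{eq:id}, the right side of \eqref{eq:fwd} is $C(s)$ times
\begin{align*}
&\alpha\rho\big(\pi(x-1)-\pi(x)\big)-\alpha\sigma\pi(x-1)+\alpha\sigma\psi(s)\pi(x)\\
&\qquad=\alpha(\rho-\sigma)\big(\pi(x-1)-\pi(x)\big)-\alpha\sigma(1-\psi(s))\pi(x).
\end{align*}
By the second identity and $m'(s)=\rho-\sigma$, the left side is the same. This proves \eqref{eq:sol}.

The factor $C(s)$ is the generating functional of a Poisson process of rate $\alpha\sigma$ on $[0,s]$. Since \eqref{eq:sol} holds for all $x$ and $\psi$, it identifies the joint law of the stock and the departures as the claimed product. \qed

\subsection{Proof of Lemma~\ref{lem:network}}

Call a request an \emph{opportunity for $a$} if Step 2 draws $a$ and the customer would accept it. By Poisson splitting, the opportunities for different actions are independent Poisson processes of rates $f_a$.

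We prove the following invariant by induction on the integer $t$. At time $t$ the stocks are independent with laws $\pi_{m_i(t)}$. Independently of them, the future returns of the bikes in transit form a Poisson process on pairs (station, time). Its rate at station $j$ during period $t'>t$ is
\[
\alpha\sum_{a:\,t(a)\le t}f_aP_a(j,t'-t(a)).
\]
The invariant holds at $t=0$, when nothing is in transit.

Assume that it holds at $t$. Durations are at least $1$, so every bike that returns in period $t+1$ is already in transit. The returns to $i$ in that period are thus Poisson of rate $\alpha\rho_i(t+1)$. For each station, consider its stock at time $t$, its returns in period $t+1$ and its opportunities in that period. All of these objects are mutually independent, and they are independent of the pending returns due after period $t+1$.

We may therefore apply Lemma~\ref{lem:burke} to each station separately. The stock at $i$ has law $\pi_{m_i(s)}$ throughout the period. The final stocks and the departure processes of all stations are mutually independent, and departures from $i$ are Poisson of rate $\alpha\sigma_i(t+1)$.

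Whether an opportunity is used does not depend on its action. Hence each departure from $i$ independently has action $a$ with probability $f_a/\sigma_i(t+1)$, and then an outcome drawn from $P_a$. By the marking theorem, the rides under $a$ are Poisson of rate $\alpha f_a$. The new pending returns are Poisson and are independent of the final stocks and of the older pending returns. Superposing the old and new pending returns gives the invariant at $t+1$. All three assertions were established along the way. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Add to the initial state of Lemma~\ref{lem:network} an independent number $y$ of unused bikes, Poisson with mean $\alpha M_0$. Write $\E^\alpha$ for expectation from this start. The probability of $(b_1,\dots,b_n,y)$, with sum $N$, is
\[
\frac{\alpha^N}{Z(\alpha)}\cdot\frac{M_0^{\,y}}{y!}\prod_i\phi(m_i(0),b_i).
\]
Since $\sum_x\phi(m,x)\zeta^x=e^{m\zeta}/(1-\zeta)$, the total equals $N$ with probability $\alpha^NZ_N/Z(\alpha)$. Conditional on this total, the initial state has the law of Step 1 with $N$ bikes.

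Write $\E_N$ for expectation under Algorithm 1 with $N$ bikes and the same plan and $M$. It does not depend on $\alpha$. For every nonnegative random variable $Q$ determined by the run,
\begin{equation}\label{eq:series}
\sum_{N\ge0}\alpha^NZ_N\,\E_NQ=Z(\alpha)\,\E^\alpha Q\qquad(0<\alpha<1).
\end{equation}
Let $Q$ count the rides under action $a$. By Lemma~\ref{lem:network}, the right side is $f_a\alpha Z(\alpha)$. Comparing coefficients of $\alpha^B$ gives $Z_B\,\E_BQ=f_aZ_{B-1}$, as claimed. The bound on the reward follows from Proposition~\ref{prop:lp} and Lemma~\ref{lem:gamma}. \qed

\subsection{Proof of Proposition~\ref{prop:ring}}

Arrange the stations in a ring. In every period, requests from $i$ to $i+1$ arrive at rate $M/n$, with duration $1$, reward $1$ and $\beta_a=1$. The plan that serves all demand has $m_i(0)=M/n$ and $m_i(s)=0$ for $s\ge1$, so $\LP=MT$. With this plan, Algorithm 1 deploys all $B$ bikes and earns $\gamma MT$ in expectation. From time $1$ on it serves every customer who finds a bike.

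Let $b_i$ be its initial stock at $i$, and let $S_i(s)$ count its departures from $i$ up to time $s$. Define $b_i'$ and $S_i'(s)$ in the same way for any other policy, increasing $b'$ if necessary so that $\sum_ib'_i=B$. Then
\[
S'_i(s)\le b'_i+S'_{i-1}(s-1).
\]
Because $b$ and $b'$ both sum to $B$, there are integers $c_i\in[B,2B]$ with $c_i-c_{i-1}=b'_i-b_i$ around the ring.

We claim that $S'_i(s)\le S_i(s)+c_i$ for all $i$ and $s$. For $s\le1$ this follows from $S'_i(s)\le B$. At a first violation, the other policy serves a request at $i$ and Algorithm 1 does not. Our station is then empty, so $S_i(s)=b_i+S_{i-1}(s-1)$. But then
\[
S'_i(s)\le b'_i+S_{i-1}(s-1)+c_{i-1}=S_i(s)+c_i,
\]
a contradiction. Summing over $i$ at time $T$ and taking expectations completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:free}}

We use the standard stack coupling. Give each station an independent i.i.d.\ sequence of outcomes, and let the $j$th departure from a station use the $j$th entry. This does not change the law of either system. Run the serve-everybody rule and Algorithm 1 from the same allocation, with the same requests and stacks.

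We claim that the former has made at least as many departures from every station at all times. Consider a first violation, at station $i$ and time $s$. The serve-everybody system has no bike at $i$, so its departures from $i$ equal $b_i$ plus its returns to $i$. Each earlier departure of Algorithm 1 occurred no later in that system, with the same outcome. That system has therefore had at least as many returns to $i$. Algorithm 1 cannot have made more departures from $i$, a contradiction.

Rewards are nonnegative and depend only on the origin, so Theorem~\ref{thm:main} gives the result. \qed

\section{Proofs from Section~\ref{sec:docks}}\label{app:docks}

\subsection{Proof of Lemma~\ref{lem:round}}

Let $p=(K^\star-\bar K)_+$ and $\nu=(\bar K-K^\star)_+$, and let $G=D-\sum_i\bar K_i$. The integer
\[
\Lambda=\max\Big\{\sum_i\lfloor\nu_i\rfloor,\ \sum_i\lfloor p_i\rfloor-G\Big\}
\]
is at most $\sum_i\nu_i$, because $\sum_i(p_i-\nu_i)\le G$. We can therefore choose $\nu'_i\in\{\lfloor\nu_i\rfloor,\lceil\nu_i\rceil\}$ with sum $\Lambda$. Set $K_i=\bar K_i+\lfloor p_i\rfloor-\nu'_i$.

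Each $K_i$ is the floor or the ceiling of $K_i^\star$, so it lies in $[\ell_i,u_i]$ and is at least $K_i^\star-1$. The choice of $\Lambda$ gives $\sum_iK_i\le D$. Finally, $\sum_i|K_i-\bar K_i|\le\sum_ip_i+\sum_i\nu_i\le2z$. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}

For $\alpha<1/\theta$, a variable $X\sim\pi_m$ has $\E\,\theta^X=R_m(\alpha)$, where
\[
R_m(\zeta)=e^{m(\theta-1)\zeta}\,\frac{1-\zeta}{1-\theta\zeta}=e^{m(\theta-1)\zeta}\Big(1+\frac{(\theta-1)\zeta}{1-\theta\zeta}\Big)=\sum_{j\ge0}R_{m,j}\zeta^j .
\]
The coefficients $R_{m,j}$ are nonnegative, and $R_m(\gamma)\le R$ for $m\le\bar m$. Apply \eqref{eq:series} to $Q=\theta^{x_i(0)}$ and compare coefficients. By Lemma~\ref{lem:gamma},
\[
\E_BQ=\sum_jR_{m_i(0),j}\frac{Z_{B-j}}{Z_B}\le R_{m_i(0)}(\gamma)\le R .
\]

Now let $Q$ be the sum of $\theta^{x_i(s-)}$ over the returns to $i$ in period $t$. Under $\E^\alpha$ these returns are Poisson and independent of the station's other inputs, and $x_i(s-)$ depends only on the earlier ones. The compensation formula and Lemma~\ref{lem:network} give
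\[
\E^\alpha Q=\alpha\rho_i(t)\int_{t-1}^tR_{m_i(s)}(\alpha)\,ds .
\]
Comparing coefficients in \eqref{eq:series} again,
\[
\E_BQ=\rho_i(t)\int_{t-1}^t\sum_jR_{m_i(s),j}\frac{Z_{B-1-j}}{Z_B}\,ds\le\gamma R\,\rho_i(t).
\]
Summing over $t$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:docks}}

By Lemma~\ref{lem:round}, the capacities are feasible and $m_i(s)\le K_i+1$ for all $s$. Also $K_i\ge k$.

\emph{Overflow in the simulation.} Apply Lemma~\ref{lem:tail} with $\gamma=1-\varepsilon$, $\theta=1+\varepsilon/2$ and $\bar m=K_i+1$. We have $1-\gamma\theta\ge\varepsilon/2$ and $\ln\theta\ge\varepsilon/2-\varepsilon^2/8$. Hence
\begin{align*}
\theta^{-K_i}R&\le2\exp\Big((1-\varepsilon)\frac\varepsilon2(K_i+1)-K_i\Big(\frac\varepsilon2-\frac{\varepsilon^2}8\Big)\Big)\\
&\le2\exp\Big(\frac18-\frac{3\varepsilon^2k}8\Big)\ \le\ 3(kH)^{-3/2}=:\delta .
\end{align*}
Only reward-$1$ actions generate returns, so $\sum_{i,t}\rho_i(t)\le\LP$. By Markov's inequality, the expected number of simulated returns to a station $i$ that already holds at least $K_i$ simulated bikes, summed over $i$, is at most $\delta\cdot\LP$. Similarly,
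\begin{equation}\label{eq:init}
\E(b_i-K_i)_+=\sum_{j\ge1}\PP(b_i\ge K_i+j)\le\frac\delta{\theta-1}=\frac{2\delta}\varepsilon .
\end{equation}

\emph{The waiting variant.} The real system coincides with the simulation. By Theorem~\ref{thm:main} and the bound above, it satisfies at least $(1-\varepsilon-\delta)\LP$ customers in expectation. With $H=1$ we have $\delta\le6/k$.

\emph{The dock model.} The simulation earns $(1-\varepsilon)\LP$ in expectation. The real system earns this amount less one for each return that meets a full station, and less one for each reward-$1$ ride of a ghost. Real bikes are a subset of the simulated ones. So the expected number of real returns that meet a full station is at most $\delta\cdot\LP$. Each of them costs its own ride and at most $H-1$ later rides of the resulting ghost.

It remains to account for the initial ghosts. A reward-$0$ ride removes its bike. An initial ghost at $i$ therefore costs nothing unless some opportunity for a reward-$1$ action occurs at $i$, and in that case it costs at most $H$. This event is independent of the initial allocation. Its probability is at most
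\[
U_i=\sum_{a:\,o(a)=i,\ w_a=1}f_a,
\]
and $\sum_iU_i=\LP$. By \eqref{eq:init}, the initial ghosts cost at most $(2H\delta/\varepsilon)\LP$ in expectation.

The real system thus earns at least $\big(1-\varepsilon-H\delta(1+2/\varepsilon)\big)\LP$. Finally, $k\ge2$ gives $2/\varepsilon\le1.21\sqrt k$, and $H\delta\le3k^{-3/2}$. Hence $H\delta(1+2/\varepsilon)\le6/k$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

For part 1, take $B=nk$, one period, and $B$ docks at every station. Station $i$ receives a Poisson number $N_i$ of requests, with mean $k$, and all rides end after the horizon. An online policy chooses its allocation before seeing the $N_i$. By concavity it earns at most
\[
n\,\E\min\{N_1,k\}=B\big(1-k^ke^{-k}/k!\big)\le B\big(1-1/(e\sqrt k)\big).
\]
A clairvoyant operator earns $\E\min\{\sum_iN_i,B\}\ge B-\sqrt B/2$.

For part 2, take a hub and four other stations, each with exactly $k$ docks, and let $B=5k$. In period $1$, each of the four stations has requests to the hub at rate $k$. In every later period, the hub has requests for round trips at rate $4k$. All durations are $1$. Serving all demand is a feasible plan with zero stock at the hub, so $\LP=4kT$.

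Let $Y_t\le5k$ count the rides that an online policy starts in period $t$. With probability $e^{-4k}$, independently of the past, period $t+1$ has no requests. In that case at least $(Y_t-k)_+$ bikes leave the system. At most $5k$ bikes can ever leave, so
\[
\sum_{t<T}\E(Y_t-k)_+\le5ke^{4k}.
\]
The policy therefore earns at most $kT+5k(e^{4k}+1)$. \qed

\section{Proof of Theorem~\ref{thm:reserve}}\label{app:reserve}

\emph{Invariance.} Let $g(x,y)=\one\{x\ge1,\ x+y\le K\}$. If $g(x_i,x_j)=1$, then $x_j<K$, so the return succeeds and the state remains in $\Omega$. A state $x$ is left by a ride from $i$ to $j$ at rate $f_{ij}\,g(x_i,x_j)$. It is entered by such a ride, from $x+e_i-e_j$, exactly when $x_j\ge1$ and $x_i+x_j\le K$; the rate of that transition is thus $f_{ij}\,g(x_j,x_i)$.

For $x,y\in\{0,\dots,K\}$ we have
\[
g(y,x)-g(x,y)=\one\{y\ge1\}-\one\{x\ge1\}.
\]
Indeed, both sides vanish unless exactly one argument is zero, and in that case $x+y\le K$ holds automatically. The total rate into a state $x$ minus the total rate out of it is therefore
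\[
\sum_{i,j}f_{ij}\big(\one\{x_j\ge1\}-\one\{x_i\ge1\}\big),
\]
which is zero because $f$ is a circulation. Hence the uniform distribution on $\Omega$ is invariant.

\emph{Acceptance probability.} The bound is trivial if $\mu=0$, so assume $\mu\ge1$. Under the uniform distribution, $x_i$ has mean $\mu$. For $0\le v\le K$, the probability that $x_i=v$ is proportional to the coefficient of $\zeta^{n\mu-v}$ in $(1+\zeta+\dots+\zeta^K)^{n-1}$. This sequence is log-concave, and so is $F(v)=\PP(x_i\ge v)$. Since $F(0)=1$, it follows that $F(v+v')\le F(v)F(v')$.

First, $\mu=\sum_{v\ge1}F(v)\le\sum_{v\ge1}F(1)^v$, which gives $\PP(x_i=0)\le1/(1+\mu)$. Second, Markov's inequality gives $F(2\mu)\le1/2$, and so
\[
\PP(x_i>K/2)\le F\big(2\mu\lfloor K/(4\mu)\rfloor\big)\le2^{-\lfloor K/(4\mu)\rfloor}\le2/K .
\]
If $x_i+x_j>K$, then one of the two stocks exceeds $K/2$. A union bound now gives $\E\,g(x_i,x_j)\ge1-1/(1+\mu)-4/K$. Rides from $i$ to $j$ occur at expected rate $f_{ij}\,\E\,g(x_i,x_j)$, which proves the theorem. \qed

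\end{document}
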